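# A short proof of the existence of Hitchin's connection for rigid families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen proved that, for a rigid holomorphic family of Kähler structures, an explicit second-order connection preserves the spaces of holomorphic sections of the prequantum bundle. We give a short proof by exterior calculus. We write down one $m$-form and check that it is closed and of type $(m,0)$. We never vary the Levi-Civita connection, the curvature tensor or the Ricci form. We also give a short derivation of the formal Hitchin connection.

## 1. The theorem

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2m$, which we may take to be connected. Let $L$ be a Hermitian line bundle with a unitary connection $\nabla$ of curvature $-i\omega$. Let $J_\sigma$ be a smooth family of complex structures on $M$, parametrized by a complex manifold $\mathcal T$, such that each $g=\omega(\cdot,J\cdot)$ is a Kähler metric. We also write $\nabla$ for the Levi-Civita connection coupled to powers of $L$.

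At a given $\sigma$, take local $J_\sigma$-holomorphic coordinates $z^a$. Write $\partial_a=\partial/\partial z^a$, $\nabla_a=\nabla_{\partial_a}$, and $\iota_a$ for contraction with $\partial_a$. The forms $\omega_a=\iota_a\omega$ are a frame for the $(0,1)$-forms. Repeated indices are summed.

For a real or complex vector field $V$ on $\mathcal T$, let $V[\,\cdot\,]$ denote the derivative along $V$, and let $V'$, $V''$ be the $(1,0)$- and $(0,1)$-parts of $V$. The endomorphism $V[J]$ anticommutes with $J$, and $\omega(\cdot,V[J]\cdot)=V[g]$ is symmetric. Hence

$$dz^a\circ V[J]=G^{ab}\,\omega_b \tag{1}$$

defines a symmetric tensor $G=G(V)=G^{ab}\,\partial_a\otimes\partial_b$. The family is *holomorphic* if $G(V'')=0$ for all $V$. It is *rigid* if $G(V)$ is a holomorphic tensor on $(M,J_\sigma)$ for all $V$ and $\sigma$. For a section $s$ of $L^k$, put

$$G\nabla s=G^{ab}(\nabla_as)\,\partial_b,\qquad \Delta_Gs=\operatorname{Tr}\nabla(G\nabla s).$$

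Suppose that $c_1(M,\omega)=n[\omega/2\pi]$ with $n\in\mathbb Z$; equality in real cohomology suffices. Then the Ricci form is

$$\rho=n\omega+2i\,\partial\bar\partial F,$$

where the *Ricci potential* $F$ is real, has mean zero, and depends smoothly on $\sigma$.

**Theorem 1** (Andersen [A, Theorem 1]). *Suppose that $c_1(M,\omega)=n[\omega/2\pi]$, that $H^1(M,\mathbb R)=0$, and that the family $J$ is holomorphic and rigid. If $2k+n\ne0$, then the connection*

$$\hat\nabla_Vs=V[s]+\frac1{4k+2n}\Big(\Delta_{G(V)}s+2\nabla_{G(V)dF}\,s+4k\,V'[F]\,s\Big) \tag{2}$$

*on $\mathcal T\times C^\infty(M,L^k)$ preserves the subspaces $H^{(k)}_\sigma=H^0((M,J_\sigma),L^k)$. That is, if $s$ is a smooth family of holomorphic sections, then so is $\hat\nabla_Vs$.*

We use the signs and normalizations with which Andersen and Gammelgaard restate the theorem in [AG1, AG2]. The formula printed in the preprint of [A] is (2) with $(G,F)$ replaced by $(-G,-F)$. With $G$ and $F$ defined as above, the signs are those in (2).

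### Previous proofs

For moduli spaces of flat connections, the connection is due to Hitchin [H] and to Axelrod, Della Pietra and Witten [ADW]. There is also an algebro-geometric approach [vGdJ, BBMP]. It obtains a projective connection from a cohomological criterion, rather than the formula (2).

Andersen's proof of Theorem 1 consists of three computations.

* (a) Commute $\nabla^{0,1}$ through $\Delta_G$. This produces terms involving the Ricci curvature and the divergence of $G$.
* (b) Compute the variation of the Ricci form from the variation of the Riemann tensor [B, Theorem 1.174].
* (c) Use (a) and (b) to show that a certain $(0,1)$-form is both $\bar\partial$-closed and $\partial$-closed. Deduce a formula for $\bar\partial V'[F]$ that cancels the remaining terms in (a).

The most streamlined version I know is the one developed in [AGL, AG2] and used by Andersen and Rasmussen [AR] for a wider class of families. It follows the same plan. It obtains (b) by varying the Levi-Civita connection, computing the curvature of the canonical bundle over $\mathcal T\times M$, and applying the Bianchi identity.

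### What is new

The theorem is Andersen's, and the contribution here is the proof. The hypotheses provide a closed, nowhere vanishing $(m,0)$-form $\Omega$ with values in $L^n$. For a family $s$ of holomorphic sections of $L^k$, we consider

$$\Psi=(k+n)\,V[s]\,\Omega+k\,V[s\,\Omega]+\tfrac12\,d\big(\iota_{G\nabla s}\Omega\big). \tag{3}$$

One cancellation shows that $\Psi$ is closed, and a second shows that it has type $(m,0)$. So $\Psi/\Omega$ is holomorphic. Up to a constant multiple of $s$, this quotient is $(2k+n)\hat\nabla_Vs$.

This replaces (a), (b) and (c). The only fact about Riemannian curvature that we use is that the canonical bundle has curvature $i\rho$.

The description of a complex structure and its variations by a closed form $\Omega$ is classical for $n=0$ (see [GST]). For $n=1$ it appears in Donaldson [D, §3], from where I take the idea. To my knowledge, the form (3) and the resulting proof are new.

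## 2. Proof of Theorem 1

Let $d=\partial+\bar\partial$ be the covariant exterior derivative on $L^j$-valued forms on $M$. It satisfies $d^2=-ij\,\omega\wedge{}$. It does not depend on $\sigma$, so it commutes with $V$. We may take $V$ real and work near one point of $\mathcal T$.

### Step 1. The form $\Omega$

Let $K$ be the canonical bundle. The connection $\nabla-2\partial F$ on $K\otimes L^n$ has curvature

$$i\rho-in\omega+2\partial\bar\partial F=0.$$

Its holonomy therefore factors through $H_1(M,\mathbb Z)$, which is finite because $H^1(M,\mathbb R)=0$. Pull everything back to the connected cover defined by the kernel of $\pi_1(M)\to H_1(M,\mathbb Z)$. This cover is compact and independent of $\sigma$, and holomorphicity of a section can be checked on it. We call it $M$ again, and make no further use of the hypothesis on $H^1$.

The holonomy is now trivial. Parallel transport from a base point gives nowhere vanishing $L^n$-valued $(m,0)$-forms $\Omega$, smooth in $\sigma$, with

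$$\nabla\Omega=2\,\partial F\otimes\Omega.$$

Thus $\Omega$ is holomorphic and $d\log|\Omega|^2=2\,dF$. We scale it so that $|\Omega|^2=e^{2F}$. Then

$$d\Omega=0,\qquad \Omega\wedge\bar\Omega=C\,e^{2F}\omega^m, \tag{4}$$

where the product uses the metric of $L^n$, and $C\neq0$ depends only on $m$. Since $d(u\Omega)=\bar\partial u\wedge\Omega$, a section $u$ of any power of $L$ is holomorphic exactly when $u\Omega$ is closed.

For an $L^k$-valued $(1,0)$-vector field $X$, the identity $dz^a\wedge\iota_b\Omega=\delta^a_b\,\Omega$ gives the usual divergence formula

$$\partial(\iota_X\Omega)=dz^a\wedge\nabla_a(\iota_X\Omega)=\big(\operatorname{Tr}\nabla X+2\,dF(X)\big)\,\Omega. \tag{5}$$

### Step 2. The derivative of $\Omega$

Any smooth family $\alpha$ of $L^j$-valued $(p,0)$-forms satisfies

$$V[\alpha]\equiv-\tfrac i2\,G^{ab}\,\omega_b\wedge\iota_a\alpha\qquad\text{modulo $(p,0)$-forms.} \tag{6}$$

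For $p=1$, differentiate $\alpha\circ J=i\alpha$ and evaluate on a $(0,1)$-vector $Y$. This gives $2i\,V[\alpha](Y)=\alpha(V[J]Y)$, which is (6) by (1). The general case follows because both sides of (6) obey the Leibniz rule for wedge products.

Write $\lambda(V)\Omega$ for the $(m,0)$-part of $V[\Omega]$. Since $G(V'')=0$, formula (6) gives $V''[\Omega]=\lambda(V'')\Omega$. This form is closed, so the function $\lambda(V'')$ is holomorphic. It is therefore a constant $c$ on the compact manifold $M$.

Applying $V'$ to the second equation in (4) gives $\lambda(V')+\bar c=2V'[F]$. Hence

$$V[\Omega]=\big(2V'[F]+c-\bar c\big)\,\Omega-\tfrac i2\,G^{ab}\,\omega_b\wedge\iota_a\Omega. \tag{7}$$

### Step 3. The form $\Psi$

Let $s$ be a smooth family of holomorphic sections of $L^k$, and put $X=G\nabla s$. As in (3), consider the $L^{k+n}$-valued $m$-form

$$\Psi=(k+n)\,V[s]\,\Omega+k\,V[s\,\Omega]+\tfrac12\,d(\iota_X\Omega).$$

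**$\Psi$ is closed.** The middle term is closed because $s\Omega$ is closed for every $\sigma$. For the first term, apply (6) to the $(1,0)$-form $ds$, and then use $\iota_X(\omega\wedge\Omega)=0$, which holds because $\omega\wedge\Omega=0$:

$$d\big(V[s]\,\Omega\big)=V[ds]\wedge\Omega=-\tfrac i2\,(\iota_X\omega)\wedge\Omega=\tfrac i2\,\omega\wedge\iota_X\Omega.$$

Multiplied by $k+n$, this cancels

$$\tfrac12\,d^2(\iota_X\Omega)=-\tfrac i2\,(k+n)\,\omega\wedge\iota_X\Omega.$$

**$\Psi$ has type $(m,0)$.** The only other possible component has type $(m-1,1)$. Since $s$ is holomorphic and $L^k$ has curvature $-ik\omega$, we have $\bar\partial(\nabla_as)=iks\,\omega_a$. Now $\iota_X\Omega=(\nabla_as)\,G^{ab}\iota_b\Omega$, and $G^{ab}\iota_b\Omega$ is holomorphic by rigidity. So

$$\tfrac12\,\bar\partial(\iota_X\Omega)=\tfrac i2\,ks\,G^{ab}\,\omega_a\wedge\iota_b\Omega.$$

By (7) and the symmetry of $G$, this cancels the $(m-1,1)$-part of $k\,V[s\Omega]$.

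**Conclusion.** The form $\Psi$ equals its $(m,0)$-part, which we read off from (5) and (7):

$$
\begin{aligned}
\Psi&=\Big((2k+n)V[s]+k\big(2V'[F]+c-\bar c\big)s+\tfrac12\Delta_Gs+\nabla_{GdF}\,s\Big)\,\Omega\\
&=\Big((2k+n)\,\hat\nabla_Vs+k(c-\bar c)\,s\Big)\,\Omega .
\end{aligned}
$$

Since $\Psi$ is closed, the section in parentheses is holomorphic. So is $k(c-\bar c)s$. Hence $\hat\nabla_Vs$ is holomorphic. ∎

**Remark.** The proof explains the denominator in (2). Closedness of $\Psi$ dictates the coefficient $k+n$, the type condition dictates the coefficient $k$, and their sum is $2k+n$.

## 3. The formal Hitchin connection

The proof of Theorem 1 is complete. Its principal application in [A] also has a short derivation, which avoids the formula for the derivative of the orthogonal projection used there.

As in [A], assume that the spaces $H^{(k)}_\sigma$ form a smooth subbundle. Write $(s,t)$ for the pointwise Hermitian product and $\langle s,t\rangle=\int_M(s,t)\,\omega^m/m!$. The Toeplitz operator $T_f$ on $H^{(k)}_\sigma$ is defined by $\langle T_fs,t\rangle=\langle fs,t\rangle$. Put $h=1/(2k+n)$.

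We quote the same two facts of Berezin–Toeplitz theory that [A] quotes.

* **(T1)** $\|T_f\|\to\sup|f|$ as $k\to\infty$ [BMS].
* **(T2)** There are bidifferential operators $c_l$, smooth in $\sigma$, with $c_0(f_1,f_2)=f_1f_2$, such that for every $N$
$$\Big\|T_{f_1}T_{f_2}-\sum_{l\le N}h^l\,T_{c_l(f_1,f_2)}\Big\|=O(k^{-N-1}).$$
The estimate is locally uniform in $\sigma$ for smooth families $f_1,f_2$. This is the expansion of [S, KS] (see also [MM]), rewritten in powers of $h$.

Write $f_1\star f_2=\sum_l h^lc_l(f_1,f_2)$.

**Theorem 2** (Andersen [A, Theorem 2]). *Under the hypotheses of Theorem 1, there is a unique formal connection $D_V=V+\sum_{l\ge0}h^lD^{(l)}_V$, where the $D^{(l)}$ are one-forms on $\mathcal T$ with values in differential operators on $M$, such that*

$$\Big\|\,[\hat\nabla_V,T_f]-T_{V[f]}-\sum_{l\le N}h^l\,T_{D^{(l)}_Vf}\Big\|=O(k^{-N-1})$$

*for every $N$ and every smooth family of functions $f$, locally uniformly in $\sigma$. Moreover $D^{(0)}=0$.*

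*Proof.* Take $V$ real, and let $s,t$ be families of holomorphic sections. Let $P$ be the operator $\Delta_G+2\nabla_{GdF}$ acting on functions, and let $\bar P$ be its conjugate. The operator $P$ differentiates only in $(1,0)$-directions, and $\partial_a(u,t)=(\nabla_au,t)$ for every smooth section $u$. Together with the conjugate statement, this turns (2) into the pointwise identity

$$(\hat\nabla_Vs,t)+(s,\hat\nabla_Vt)=(V+B)(s,t),\qquad B=\tfrac h2(P+\bar P)+(1-nh)V[F].$$

Let $A$ be the transpose of $B$ with respect to $\omega^m$. It has the form $A=V[F]+hE$, where $E$ is a differential operator independent of $k$. Multiply the identity by $f$ and integrate. Since $\hat\nabla_Vs$ and $\hat\nabla_Vt$ are holomorphic by Theorem 1, we obtain

$$\langle T_f\hat\nabla_Vs,t\rangle+\langle T_fs,\hat\nabla_Vt\rangle=V\langle T_fs,t\rangle+\langle T_{Af-V[f]}\,s,t\rangle.$$

Subtract this from the same equation with $(f,s)$ replaced by $(1,T_fs)$. The result is the exact formula

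$$[\hat\nabla_V,T_f]=T_{V[f]-Af}+T_{A1}T_f.$$

By (T2), the formal connection

$$D_Vf=V[f]-Af+(A1)\star f$$

has the required property, and $D^{(0)}_Vf=-V[F]f+V[F]f=0$.

For uniqueness, suppose that two such connections, applied to $f$, first differ by a term $h^l\varphi$. Then $\|T_\varphi\|=O(k^{-1})$, so $\varphi=0$ by (T1). ∎
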